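\documentclass{amsart}
\usepackage{amssymb}

\title[A criterion for asymptotic liberation]{A necessary and sufficient condition for asymptotic liberation, and the least randomness that achieves it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\br}[1]{\langle #1\rangle}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Corollary}[subsection]{Corollary}
\newtheorem{Lemma}[subsubsection]{Lemma}

\begin{document}

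\begin{abstract}
Anderson and Farrell proved that random unitary matrices are asymptotically liberating, and hence create freeness by conjugation, under two hypotheses: invariance under signed permutations, and bounds on all moments of the entries. We show that the signs are superfluous and that invariance need only hold up to bounded relative entropy. Liberation is then \emph{equivalent} to a bound on the fourth moments of the entries and the second moments of the diagonal entries. This follows from a sharp inequality valid for all random unitary matrices. We also find the least randomness that liberation requires in dimension $N$. One list of $N^2$ permutations serves for all Hadamard matrices at once, and no construction taking $o(N^2)$ values can succeed.
\end{abstract}
\maketitle

\section{Introduction}

If one of two large deterministic matrices is conjugated by a Haar-distributed unitary matrix, the pair becomes asymptotically free. This theorem of Voiculescu \cite{Voi} led Anderson and Farrell \cite{AF} to ask which other random unitary matrices have the same effect, and how little randomness they need. They isolated a quantitative property of a family $\{U_i\}$ of random unitary matrices, \emph{asymptotic liberation}, which guarantees the effect. Their main theorem \cite[Theorem 2.8]{AF} derives it from two hypotheses on the matrices $U_i^*U_{i'}$, $i\ne i'$. The joint law must be invariant under conjugation by signed permutation matrices, and each entry must be $O(N^{-1/2})$ in every $L^p$ with $p<\infty$.

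In this paper we weaken the first hypothesis, replace the second by a necessary and sufficient condition, and determine the minimal amount of randomness. Here is a sample. Let $H$ be a deterministic $N$-by-$N$ unitary matrix and let $W$ be a uniform random permutation matrix, without signs. Then the pair $\{\Id,W^*HW\}$ is asymptotically liberating if and only if
$$\sum_{\alpha,\beta}|H(\alpha,\beta)|^4+\sum_\alpha |H(\alpha,\alpha)|^2$$
stays bounded as $N\to\infty$. The same is true when $W$ is drawn from a certain list of $N^2$ permutations not depending on $H$. (See Corollary \ref{Cor} below.) Thus $2\log_2N+O(1)$ random bits suffice, where \cite[Corollary 3.5]{AF} uses order $N\log N$. We prove that every asymptotically liberating sequence needs $2\log_2N-O(1)$ bits.

The closest earlier result is \cite[Theorem 2.8]{AF} itself. It is noted in \cite[\S3.10.3]{AF} that signs can be omitted when the matrices to be freed are diagonal. V\'azquez-Becerra \cite{VB} studied fluctuations for ensembles from \cite{AF}. Kunisky \cite{Kun} proved freeness of a random coordinate projection from a projection whose centered entries have size $N^{-1/2+o(1)}$. Gorini, Jones, Kunisky and Pesenti \cite{GJKP} computed the traffic distribution of symmetric orthogonal matrices with entries of that size, compressed to the complement of the all-ones vector.

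Invariance under unsigned permutations is the subject of Male's theory of traffics \cite{Male} and of the theorem of Au, C\'ebron, Dahlqvist, Gabriel and Male on freeness over the diagonal \cite{ACDGM}. These works identify unnormalized traces up to $o(N)$, whereas liberation asks for $O(1)$. We borrow from them the expansion in injective graph sums and the graph of colored components. Our main new combinatorial ingredient is Lemma \ref{TwoCycles}, which bounds a graph sum in terms of just two cycles of the graph. It makes our estimates linear in the fourth moments, and this is why no higher moments are needed.

To go beyond exact invariance we use the entropy method, in a form going back to Bobkov and G\"otze \cite{BG}. See \cite{SS} for related concentration results on the symmetric group. The short list of permutations comes from sampling and a net argument, as in the construction of approximately randomizing quantum channels in \cite{HLSW}.

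The paper is organized as follows. The main results are stated in \S\ref{sec:Form}. In \S\ref{sec:App} we apply them to Hadamard matrices and show that the symmetry hypothesis is sharp. In \S\ref{sec:Red} we reduce Theorem \ref{Main} to an exponential estimate on the symmetric group. We bound the relevant mean in \S\ref{sec:Mean} and complete the proof of the estimate in \S\ref{sec:Conc}. Theorem \ref{Random} is proved in \S\ref{sec:Rand}, and \S\ref{sec:End} records what remains open.

\section{Formulation of the main results}\label{sec:Form}

\subsection{Matrix notation}
We write $\br N=\{1,\dots,N\}$, and $\Mat_N$ for the complex $N$-by-$N$ matrices, with identity $\Id$. The trace $\tr$ is unnormalized and $\tau=\frac1N\tr$. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. The diagonal part of $A$ is $\diag A$. A \emph{contraction} is a matrix with $\|A\|\le1$, and $\cA\subset\Mat_N$ is the set of contractions of trace zero. We identify $S_N$ with the group of unsigned permutation matrices. Finally, $\Omega$ is the diagonal matrix with $\Omega(\alpha,\alpha)=e^{2\pi\mathrm i\alpha/N}$.

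\subsection{Liberation}
Let $I$ be a finite set with at least two elements and let $\UU=\{U_i\}_{i\in I}$ be random unitary matrices in $\Mat_N$, with any joint law. Call $(i_1,\dots,i_\ell)\in I^\ell$ \emph{admissible} if cyclically adjacent indices are distinct. For $\ell\ge2$ put
\begin{align*}
\Lambda_\ell(\UU)&=\sup\left|\E\tr\left(U_{i_1}A_1U_{i_1}^*\cdots U_{i_\ell}A_\ell U_{i_\ell}^*\right)\right|,\\
\Lambda^+_\ell(\UU)&=\sup\E\left|\tr\left(U_{i_1}A_1U_{i_1}^*\cdots U_{i_\ell}A_\ell U_{i_\ell}^*\right)\right|.
\end{align*}
The suprema run over admissible tuples and deterministic $A_1,\dots,A_\ell\in\cA$, an empty supremum being $0$. Both quantities depend only on the joint law of the matrices $U_{ii'}=U_i^*U_{i'}$, $i\neq i'$.

A sequence $\{\UU^{(N)}\}$ with fixed $I$ is \emph{asymptotically liberating} in the sense of \cite{AF} precisely when $\Lambda_\ell(\UU^{(N)})=O(1)$ for each $\ell$. Conjugation by such a sequence makes any bounded deterministic families with limiting laws asymptotically free \cite[Propositions 2.4 and 2.6]{AF}. That proof ends by dividing the bound by $N$, so it applies equally when $\Lambda_\ell(\UU^{(N)})=o(N)$ for each $\ell$. In that case we call the sequence \emph{weakly liberating}.

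\subsection{Localization and asymmetry}
For $V\in\Mat_N$ and $\UU$ as above, define
$$\kappa(V)=\sum_{\alpha,\beta=1}^N|V(\alpha,\beta)|^4+\sum_{\alpha=1}^N|V(\alpha,\alpha)|^2,\qquad
\kappa(\UU)=\max_{i\ne i'}\E\,\kappa(U_{ii'}).$$
We have $\kappa(V)\le 2N$ for contractions and $\kappa(V)\ge1$ for unitary matrices. Taking adjoints or transposes, or conjugating by $S_N$, does not change $\kappa(V)$.

Let $\mu$ be the law of $\{U_{ii'}\}_{i\ne i'}$. Let $\bar\mu$ be the law of $\{W^*U_{ii'}W\}_{i\ne i'}$, where $W$ is uniform in $S_N$ and independent of $\UU$. The \emph{asymmetry} of $\UU$ is the relative entropy
$$\delta(\UU)=\int\log\frac{d\mu}{d\bar\mu}\,d\mu\in[0,\log N!].$$
It vanishes exactly when $\mu$ is invariant under conjugation by $S_N$.

\subsection{Constants}
The symbol $C$ denotes an absolute constant and $C_\ell$ a constant depending on $\ell$ alone. Their values may change between occurrences.

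\medskip
Our main result is the following.

\begin{Theorem}\label{Main}
Every family $\UU$ of random unitary matrices satisfies
\begin{align}
\Lambda_\ell(\UU)\le\Lambda_\ell^+(\UU)&\le C_\ell\big(\kappa(\UU)+\delta(\UU)\big)\quad\text{for all }\ell\ge2,\label{Upper}\\
\kappa(\UU)&\le 3+\Lambda_2(\UU)+\Lambda_4(\UU).\label{Lower}
\end{align}
Consequently, for a sequence with $\delta(\UU^{(N)})=O(1)$ the following are equivalent.
\begin{enumerate}
\item[(a)] The sequence is asymptotically liberating.
\item[(b)] $\kappa(\UU^{(N)})=O(1)$.
\item[(c)] $\Lambda_2(\UU^{(N)})+\Lambda_4(\UU^{(N)})=O(1)$.
\end{enumerate}
Likewise, a sequence with $\delta(\UU^{(N)})=o(N)$ is weakly liberating if and only if $\kappa(\UU^{(N)})=o(N)$.
\end{Theorem}

The second result determines how much randomness is needed.

\begin{Theorem}\label{Random}
\textup{(i)} For all $N$ and $m$ there is a list $W_1,\dots,W_m\in S_N$ with the following property. If $\HH=\{H_i\}_{i\in I}$ is any family of random or deterministic unitary matrices in $\Mat_N$, and $W$ is a uniformly chosen term of the list, independent of $\HH$, then
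$$\Lambda_\ell^+\big(\{H_iW\}_{i\in I}\big)\le C_\ell\Big(\kappa(\HH)+\frac{N^2}{m}\Big)\quad\text{for all }\ell\ge2.$$
A list of independent uniform permutations has this property with probability at least $1-e^{-N^2}$.

\textup{(ii)} Let $\UU$ be any family of random unitary matrices in $\Mat_N$, let $i\ne i'$, and let $q$ be the probability that two independent copies of $U_{ii'}$ coincide. Then
$$N\sqrt q\le C\big(1+\Lambda_2(\UU)\big).$$
\end{Theorem}

\subsection{Remarks on the theorems}

\subsubsection{}
When $\delta=0$, condition (b) says exactly that for all $i\ne i'$
$$\big\|U^{(N)}_{ii'}(1,2)\big\|_{L^4}=O(N^{-1/2})\quad\text{and}\quad\big\|U^{(N)}_{ii'}(1,1)\big\|_{L^2}=O(N^{-1/2}).$$
So Theorem \ref{Main} contains \cite[Theorem 2.8]{AF}, and the part of the moment hypothesis that it retains is necessary. The conclusion is also stronger, since \eqref{Upper} has the absolute value inside the expectation.

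\subsubsection{}
If $\UU$ takes at most $m$ values, then $q\ge1/m$. Hence an asymptotically liberating sequence with at most $m_N$ values in dimension $N$ exists if and only if $\inf_N m_N/N^2>0$. Since Shannon entropy is at least $-\log q$, every such sequence has entropy at least $2\log N-O(1)$.

\subsubsection{}
The case $\Lambda_2=0$ is that of an exactly randomizing channel, for which the need for $N^2$ unitary matrices is known \cite{AMTW}.

\section{Application to Hadamard matrices, and sharpness}\label{sec:App}

The question raised in \cite[\S3.3]{AF} is whether deterministic matrices in general position can replace the randomly signed Hadamard matrices used there, and how far randomness can be reduced. The next statement says exactly what general position must mean.

\begin{Corollary}\label{Cor}
Let $W^{(N)}$ be uniformly distributed either in $S_N$ or in the list given by Theorem \ref{Random} for $m=N^2$. Let $\{H_i^{(N)}\}_{i\in I}$ be deterministic unitary matrices and put $k_N=\max_{i\ne i'}\kappa(H_i^{(N)*}H_{i'}^{(N)})$. The families $\{H_i^{(N)}W^{(N)}\}_{i\in I}$ are asymptotically liberating if and only if $k_N=O(1)$, and weakly liberating if and only if $k_N=o(N)$.
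\end{Corollary}
\begin{proof}
These families have $\kappa=k_N$, so necessity follows from \eqref{Lower}. Sufficiency follows from \eqref{Upper} with $\delta=0$ in the first case and from Theorem \ref{Random}(i) in the second.
\end{proof}

\subsection{Examples}
Let $W$ be as in the corollary. The pairs $\{W,HW\}$ and $\{\Id,W^*HW\}$ have the same $\Lambda_\ell$.

\subsubsection{}
If $H$ is unitary with entries of modulus at most $\eta$, then $\kappa(H)\le2N\eta^2$. Thus conjugation by $W^*HW$ creates asymptotic freeness whenever $\eta\to0$, however slowly. For a \emph{normalized Hadamard matrix}, meaning $\eta=N^{-1/2}$, we have $\kappa(H)=2$ and obtain liberation.

\subsubsection{}
For $N$ an odd prime, $\Id$ and the matrices $N^{-1/2}\big(e^{2\pi\mathrm i(j\alpha^2+\alpha\beta)/N}\big)_{\alpha,\beta}$, $j\in\br N$, form mutually unbiased bases \cite{WF}. Any subfamily with at least two members has $k_N=2$.

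\subsubsection{}
A direct sum $H$ of $k$ normalized Hadamard matrices, of any sizes, has $\kappa(H)=2k$. If $k\to\infty$ and $k=o(N)$, then $W^*HW$ creates asymptotic freeness but is not asymptotically liberating. Such examples were asked for in \cite[\S8]{AF}.

\medskip
We next show that $\delta$ enters \eqref{Upper} to the correct order. In particular, neither of the thresholds $O(1)$ and $o(N)$ for $\delta$ in Theorem \ref{Main} can be raised.

\begin{Proposition}
Let $N\ge2$ be a power of $2$ and let $0\le d\le N$. There is a pair $\UU$ with $\kappa(\UU)=2$, $\delta(\UU)\le d$ and $\Lambda_4(\UU)\ge d-C$.
\end{Proposition}
\begin{proof}
Let $H$ be the Kronecker power of $\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ of size $N$ and let $Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)\otimes\Id_{N/2}$. Then $Z$ and $HZH^*$ anticommute. With probability $d/N$ take $W$ uniform in the subgroup of $S_N$ commuting with $Z$, and otherwise take it uniform in $S_N$. Put $\UU=\{W,HW\}$.

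The subgroup has index at most $2^N$. Relative entropy is convex and decreases under mappings, so $\delta(\UU)\le d\log2$. Consider the alternating trace of length $4$ with all $A_\lambda=Z$. It equals $-N$ on the subgroup, and its mean over $S_N$ is $O(1)$ by \eqref{Upper}.
\end{proof}

One might hope that (a) and (c) are equivalent with no symmetry at all, perhaps after including some longer words in (c). This is false.

\begin{Proposition}
For every $L\ge2$ there is a sequence of families with $|I|=L+1$ such that $\kappa$ and $\Lambda_2,\dots,\Lambda_L$ are bounded, while $\Lambda_{L+1}=N-o(N)$.
\end{Proposition}
\begin{proof}
Let $g_1,\dots,g_L$ be independent Haar unitary matrices and $g_0=(g_1\cdots g_L)^{-1}$. Write $g_i=U_i\Theta_iU_i^*$, where the diagonal matrix $\Theta_i$ lists the eigenvalues by increasing argument in $[0,2\pi)$ and the columns of $U_i$ receive independent uniform phases. Any $L$ of the $g_i$ are independent and Haar, hence so are any $L$ of the $U_i$. Such a subfamily has $\delta=0$ and $\kappa\le3$, so \eqref{Upper} bounds $\Lambda_\ell$ for $\ell\le L$. The eigenvalues of a Haar unitary matrix become equidistributed, so $\E\|\Theta_i-\Omega\|_1=o(N)$. Therefore
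$$\E\tr(U_0\Omega U_0^*\cdots U_L\Omega U_L^*)=\E\tr(g_0\cdots g_L)+o(N)=N+o(N).\qedhere$$
\end{proof}

\section{Reduction of Theorem \ref{Main} to an estimate on the symmetric group}\label{sec:Red}

\subsection{Formulation of the estimate}\label{Setup}
For $K\ge1$ let $\cV_K$ be the set of contractions $V\in\Mat_N$ with $\kappa(V)\le K$. Given $\ell\ge1$, $V_1,\dots,V_\ell\in\cV_K$ and $A_1,\dots,A_\ell\in\cA$, put
$$f(W)=\tr\left(V_1WA_1W^*\cdots V_\ell WA_\ell W^*\right)\qquad(W\in S_N).$$
The $V_\lambda$ need not be unitary. This makes $\cV_K$ convex, which will matter in \S\ref{sec:Rand}.

\begin{Theorem}\label{Exp}
For $W$ uniform in $S_N$ we have $\E\exp\big(|f(W)|/C_\ell\big)\le e^K$.
\end{Theorem}

\subsection{Derivation of \eqref{Upper} from Theorem \ref{Exp}}
We use the standard entropy inequality: for probability measures $\nu\ll\nu'$ and bounded measurable $h$,
\begin{equation}\label{DV}
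\int h\,d\nu\le\int\log\frac{d\nu}{d\nu'}\,d\nu+\log\int e^h\,d\nu'.
\end{equation}
Fix an admissible tuple and $A_1,\dots,A_\ell\in\cA$. For a value $\VV$ of the array $\{U_{ii'}\}$ let $V_\lambda=U_{i_{\lambda-1}i_\lambda}$, where $i_0=i_\ell$. The trace in the definition of $\Lambda^+_\ell$ is $F(\VV)=\tr(V_1A_1\cdots V_\ell A_\ell)$. Put $K(\VV)=\max_\lambda\kappa(V_\lambda)\ge1$. Then $F(W^*\VV W)=f(W)$ and $K(W^*\VV W)=K(\VV)$. Applying Theorem \ref{Exp} for each fixed $\VV$ gives
$$\int\exp\big(|F|/C_\ell-K\big)\,d\bar\mu\le1.$$
Now \eqref{DV} yields $C_\ell^{-1}\int|F|\,d\mu\le\delta(\UU)+\int K\,d\mu\le\delta(\UU)+\ell\kappa(\UU)$. \qed

\subsection{Proof of \eqref{Lower}}
Let $V=U_{ii'}$ with $i\ne i'$. By orthogonality of characters,
\begin{align*}
\sum_\alpha|V(\alpha,\alpha)|^2&=\frac1N\sum_{a=0}^{N-1}\tr(\Omega^aV\Omega^{-a}V^*),\\
\sum_{\alpha,\beta}|V(\alpha,\beta)|^4&=\frac1{N^2}\sum_{a,b=0}^{N-1}\tr(\Omega^aV\Omega^bV^*\Omega^{-a}V\Omega^{-b}V^*).
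\end{align*}
A trace with $a=0$ or $b=0$ equals $N$. These terms contribute $1$ to the first line and less than $2$ to the second. In all other terms the powers of $\Omega$ lie in $\cA$, so the expected traces have modulus at most $\Lambda_2(\UU)$ and $\Lambda_4(\UU)$, respectively. This proves \eqref{Lower}. The remaining assertions of Theorem \ref{Main} follow at once from \eqref{Upper} and \eqref{Lower}. \qed

\section{A bound for the mean}\label{sec:Mean}

In this section we show that $|\E f(W)|\le C_\ell K$.

\subsection{Background on graph sums}
A \emph{graph} $G$ will be a finite directed multigraph without isolated vertices in which each edge $e$, running from $e_-$ to $e_+$, is labeled by a contraction $M_e\in\Mat_N$. Loops are allowed and add $2$ to the degree. Put
$$t(G)=\sum_{x}\prod_eM_e(x_{e_-},x_{e_+}),$$
where $x$ runs over all maps from the vertex set to $\br N$. Let $t^\circ(G)$ be the same sum over injective maps. Reversing an edge and transposing its label changes neither sum, so we ignore directions when speaking of trails, cycles and components. A trail repeats no edge. A \emph{cycle} is a closed trail with distinct vertices; it may have length $1$ or $2$. Constants implied by $O(\cdot)$ in this section depend only on the number of edges.

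For a partition $\rho$ of the vertices, let $G/\rho$ be the graph obtained by merging each block and keeping all edges. Then $t(G)=\sum_\rho t^\circ(G/\rho)$, and M\"obius inversion gives
\begin{equation}\label{Mob}
t^\circ(G)=O\big(\max_\rho|t(G/\rho)|\big).
\end{equation}

We can enforce an equality $x_u=x_v$ by writing its indicator as $\E\,\epsilon(x_u)\epsilon(x_v)$, with $\epsilon$ uniform in $\{\pm1\}^N$. To \emph{unfold} a collection of trails is to give each visit to a vertex its own summation index, and to restore the identifications in this way, with an independent $\epsilon$ for each. The first part of the next lemma also follows from the bounds of Mingo and Speicher \cite{MS}.

\begin{Lemma}\label{Trails}
Let $G$ have components $G_1,\dots,G_c$, and let $\mathrm{odd}(G_j)$ be the number of vertices of odd degree in $G_j$. Then
$$t^\circ(G)=O(N^{r(G)}),\qquad\text{where}\quad r(G)=\sum_j\max\{1,\mathrm{odd}(G_j)/2\}.$$
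If all degrees are even, then $t^\circ(G)=\prod_jt^\circ(G_j)+O(N^{c-1})$.
\end{Lemma}
\begin{proof}
By Euler's theorem the edges of $G$, and hence those of any $G/\rho$, can be partitioned into $r(G)$ trails. Unfold them. For fixed signs the sum factors over the trails. Each factor is $\tr M$ or $\sum_{\alpha,\beta}M(\alpha,\beta)$, where $M$ is a product of labels, transposed labels and diagonal sign matrices. As $M$ is a contraction, each factor has modulus at most $N$. Now apply \eqref{Mob}.

For the second claim, $\prod_jt^\circ(G_j)=\sum_\rho t^\circ(G/\rho)$, summed over the partitions whose blocks meet each $G_j$ at most once. Unless all blocks are singletons, $G/\rho$ has even degrees and at most $c-1$ components, so the first claim applies.
\end{proof}

\subsection{The two-cycle inequality}

\begin{Lemma}\label{Kernel}
Let $X_1,\dots,X_n$ be contractions. Divide the variables $u_1,\dots,u_n\in\br N$ in any way into two nonempty groups $y$ and $z$, and put $u_{n+1}=u_1$. Then the matrix
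$$L(y,z)=\prod_{j=1}^nX_j(u_j,u_{j+1})$$
has operator norm at most $1$.
\end{Lemma}
\begin{proof}
Cut the cyclic list $u_1,\dots,u_n$ into maximal runs of variables from one group. After rotating the indices we may assume that a run begins at $u_1$. To a run $u_a,\dots,u_b$ associate the map $J:(\mathbb C^N)^{\otimes(b-a+1)}\to(\mathbb C^N)^{\otimes2}$ given on the standard basis by
$$J(e_{u_a}\otimes\cdots\otimes e_{u_b})=\Big(\prod_{j=a}^{b-1}X_j(u_j,u_{j+1})\Big)e_{u_a}\otimes e_{u_b}.$$
The matrix $JJ^*$ is diagonal. Its entry at $(\alpha,\beta)$ is $(P_a\cdots P_{b-1})(\alpha,\beta)$, where $P_j(\alpha,\beta)=|X_j(\alpha,\beta)|^2$ and an empty matrix product is $\Id$. The $P_j$ have row sums at most $1$, so $\|J\|\le1$.

Let $J_y$ and $J_z$ be the tensor products of these maps over the runs of $y$ and of $z$. Each $X_j$ not yet used joins an end of a $y$-run to an end of a $z$-run, and each of the two ends of each run is used once. Hence $L=J_y^{\mathsf T}XJ_z$, where $X$ is, up to reordering of tensor factors, a tensor product of matrices $X_j$ and $X_j^{\mathsf T}$. All three factors have norm at most $1$.
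\end{proof}

For a cycle $\gamma$ in $G$ let $\psi_\gamma=\prod_{e\in\gamma}M_e(x_{e_-},x_{e_+})$, viewed as a function of the indices at the vertices of $\gamma$ only, and let $\|\psi_\gamma\|_2$ be its Euclidean norm.

\begin{Lemma}\label{TwoCycles}
Let $G$ be connected, with all degrees even and at least $4$. Then $G$ has edge-disjoint cycles $\gamma_1,\gamma_2$ such that $|t(G)|\le\|\psi_{\gamma_1}\|_2\|\psi_{\gamma_2}\|_2$.
\end{Lemma}
\begin{proof}
An Euler tour of $G$ visits each vertex at least twice, so it splits into two closed trails. In each of these take a shortest nonempty closed stretch of consecutive edges. This gives edge-disjoint cycles $\gamma_1,\gamma_2$. Deleting them from the tour leaves a closed trail $R$, which is either empty or passes through the starting vertices of both cycles. Since a cycle contributes at most $2$ to a degree, every vertex off $R$ lies on both cycles. If $R$ is empty, the claim is therefore the Cauchy--Schwarz inequality.

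Otherwise let $w$ be the indices at the vertices off $R$. Let $y$ be the indices at the vertices common to $\gamma_1$ and $R$, and $z$ those at the vertices common to $\gamma_2$ and $R$. Both groups are nonempty. A vertex on all three gets a coordinate in $y$ and a separate coordinate in $z$.

Unfold $R$. For fixed signs, the sum along $R$ is the trace of a product of contractions. For each coordinate $u$ of $y$ or $z$, insert the matrix $e_ue_u^*$ into this product at one visit to the corresponding vertex. This forces the index of that vertex to equal $u$. The resulting trace has the form
$$\tr(e_{u_1}e_{u_1}^*X_1\cdots e_{u_n}e_{u_n}^*X_n)=L(y,z),$$
as in Lemma \ref{Kernel}. Here the $X_j$ are contractions depending on the signs, and some may equal $\Id$. Averaging over the signs, we have
$$t(G)=\E\sum_w\sum_{y,z}\psi_{\gamma_1}(w,y)\,L(y,z)\,\psi_{\gamma_2}(w,z).$$
By Lemma \ref{Kernel} this has modulus at most $\sum_w\|\psi_{\gamma_1}(w,\cdot)\|_2\|\psi_{\gamma_2}(w,\cdot)\|_2$. The Cauchy--Schwarz inequality finishes the proof.
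\end{proof}

\begin{Lemma}\label{Gain}
Let $1\le K\le N$. Let $G$ be connected, with even degrees and labels in $\cV_K$. If $G$ has no vertex of degree $2$, then $t^\circ(G)=O(K)$. If it has at most one, then $t^\circ(G)=O(\sqrt{KN})$.
\end{Lemma}
\begin{proof}
Both hypotheses pass to quotients, so by \eqref{Mob} it suffices to bound $t(G)$. We claim that $\|\psi_\gamma\|_2^2\le K$ for every cycle $\gamma$. For a loop labeled $V$ the left side is $\|\diag V\|_2^2\le K$. For a cycle of length $n\ge2$ it is $\tr(P_1\cdots P_n)$, where $P_j$ is the matrix of squared moduli of a label or its transpose. We have $\|P_j\|_2^2\le K$, and $\|P_j\|\le1$ because the row and column sums are at most $1$. So the trace is at most $\|P_1\|_2\|P_2\|_2\le K$.

Lemma \ref{TwoCycles} now gives $|t(G)|\le K$ if no vertex has degree $2$. If one does, attach to it a loop labeled $\Id$. This leaves $t(G)$ unchanged. The new loop has $\|\psi\|_2^2=N$ and can be at most one of the two cycles, so $|t(G)|\le\sqrt{KN}$.
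\end{proof}

\begin{Proposition}\label{Mean}
In the setting of \S\ref{Setup}, with $W$ uniform in $S_N$, we have $|\E f(W)|\le C_\ell K$.
\end{Proposition}
\begin{proof}
Since $|f|\le N$, we may assume $K\le N$ and $N\ge4\ell$. Take a directed cycle with $2\ell$ vertices and successive labels $V_1,A_1,\dots,V_\ell,A_\ell$. For a partition $\pi$ of its vertices, let $G_V$ and $G_A$ be the subgraphs of the quotient formed by the $V$-edges and the $A$-edges. Both have the blocks of $\pi$ as vertices, and in both the degree of a block is its size. A uniform permutation sends a tuple of distinct indices to a uniform such tuple. Sorting the terms of the trace by the coincidences among their indices therefore gives
\begin{equation}\label{Expand}
\E f(W)=\sum_\pi\frac{t^\circ(G_V)\,t^\circ(G_A)}{N(N-1)\cdots(N-|\pi|+1)}.
\end{equation}
The denominator is at least $(N/2)^{|\pi|}$. We fix $\pi$ and show that its term is $O(K)$.

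Form a bipartite multigraph $\cT$ whose \emph{nodes} are the components of $G_V$ and of $G_A$. Each block of $\pi$ gives one \emph{link}, joining the two components that contain it. Then $\cT$ is connected and has $|\pi|$ links. Call a link \emph{odd} if its block has odd size. A node $G'$ meets exactly $\mathrm{odd}(G')$ odd links, and this number is even.

\emph{Case 1: $\cT$ is not a tree.} We claim that $r(G_V)+r(G_A)\le|\pi|$. If there are no odd links, the left side is the number of nodes, which is at most the number of links. Otherwise let $\Sigma$ be the set of nodes meeting an odd link. The nodes in $\Sigma$ together contribute the number of odd links to the left side. Each other node contributes $1$, and we assign to it the first link of a shortest path to $\Sigma$. These links are distinct and none is odd. This proves the claim, and by Lemma \ref{Trails} the term is $O(1)$.

\emph{Case 2: $\cT$ is a tree.} The odd links form a subforest with even degrees, so there are none. There are $|\pi|+1$ nodes. By Lemma \ref{Trails} the term is
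\begin{equation}\label{Tree}
O(1)+O\Big(N\prod_{\text{nodes }G'}\frac{|t^\circ(G')|}{N}\Big),
\end{equation}
and each factor of the product is $O(1)$. We must show that the product is $O(K/N)$.

An $A$-node that is a leaf of $\cT$ consists of loops at one vertex. If it has just one loop, its factor is $|\tr A_\lambda|/N=0$. So we may assume that the vertex of every $A$-leaf is a block of size at least $4$.

If there is only one $V$-node, every $A$-node is a leaf. Then the $V$-node has no vertex of degree $2$, and its factor is $O(K/N)$ by Lemma \ref{Gain}. If there are several $V$-nodes, delete all $A$-leaves from $\cT$. The remaining tree has at least two leaves. These are $V$-nodes, because the surviving $A$-nodes have lost no links. All vertices but one of such a $V$-node belong to $A$-leaves, so it has at most one vertex of degree $2$. By Lemma \ref{Gain}, two factors in \eqref{Tree} are then $O(\sqrt{K/N})$, as required.
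\end{proof}

\section{Concentration and the proof of Theorem \ref{Exp}}\label{sec:Conc}

Throughout this section $W$ is uniform in $S_N$ and we keep the setting of \S\ref{Setup}.

\subsection{The entropy method}
For $\alpha<\beta$ put $v_{\alpha\beta}=e_\alpha-e_\beta$, so that $T_{\alpha\beta}=\Id-v_{\alpha\beta}v_{\alpha\beta}^*$ is a transposition. Write $\Ent(h)=\E(h\log h)-\E h\log\E h$. The modified logarithmic Sobolev inequality for random transpositions \cite{GQ,Goel} states that for an absolute constant $c_0$ and every $g:S_N\to\mathbb R$,
$$\Ent(e^g)\le\frac{c_0}N\sum_{\alpha<\beta}\E\Big[\big(g(W)-g(T_{\alpha\beta}W)\big)\big(e^{g(W)}-e^{g(T_{\alpha\beta}W)}\big)\Big].$$
By symmetry and the bound $e^s-e^t\le(s-t)e^s$, it follows that
\begin{equation}\label{MLSI}
\Ent(e^g)\le\E[\Gamma(g)e^g],\qquad\text{where}\quad\Gamma(g)=\frac{2c_0}N\sum_{\alpha<\beta}\big(g(W)-g(T_{\alpha\beta}W)\big)_+^2.
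\end{equation}
The next lemma is the argument of \cite{BG}.

\begin{Lemma}\label{Herbst}
For every $g:S_N\to\mathbb R$ we have $\log\E e^g\le\E g+\log\E e^{2\Gamma(g)}$.
\end{Lemma}
\begin{proof}
Let $\theta=\log\E e^{2\Gamma(g)}$ and $0<s\le1$. By \eqref{MLSI} and \eqref{DV},
$$\Ent(e^{sg})\le s^2\E[\Gamma(g)e^{sg}]\le\tfrac{s^2}2\big(\Ent(e^{sg})+\theta\,\E e^{sg}\big).$$
Hence $\Ent(e^{sg})\le s^2\theta\,\E e^{sg}$, which says that $\frac d{ds}\big(s^{-1}\log\E e^{sg}\big)\le\theta$. Integrate over $(0,1]$.
\end{proof}

\subsection{Diagonals of subwords}
Put $B_\lambda=WA_\lambda W^*$ and place the letters $V_1,B_1,\dots,V_\ell,B_\ell$ around a circle. An \emph{arc} is the ordered product of between $1$ and $2\ell$ consecutive letters. It is a contraction depending on $W$. Call an arc \emph{essential} if it includes some $V_\lambda$, and define
$$Q(W)=\sum_{\text{essential arcs }M}\|\diag M(W)\|_2^2.$$
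We will see that $Q$ controls both the increments of $f$ and its own increments.

\begin{Lemma}\label{Diag}
We have $\E Q\le C_\ell K$.
\end{Lemma}
\begin{proof}
Write an essential arc as $M=(WPW^*)M_0(WP'W^*)$, where $M_0$ begins and ends with a $V$-letter and each of $P,P'$ is $\Id$ or some $A_\lambda$. Define
$$\phi(X,Y)=\tr(M_0WXW^*M_0^*WYW^*).$$
Let $D$ be a diagonal matrix of independent uniform signs, independent of $W$, and take $X=P'DP'^*$ and $Y=P^*DP$. Then
$$\|\diag M\|_2^2=\E_D\tr(M\,WDW^*M^*\,WDW^*)=\E_D\,\phi(X,Y).$$
With $x=\tau(X)$ and $y=\tau(Y)$ we have
$$\phi(X,Y)=\phi(X-x\Id,Y-y\Id)+x\phi(\Id,Y)+y\phi(X,\Id)-xy\phi(\Id,\Id).$$
For fixed $D$, the matrices $(X-x\Id)/2$ and $(Y-y\Id)/2$ lie in $\cA$. So Proposition \ref{Mean}, with length at most $2\ell$, bounds the mean over $W$ of the first term by $C_\ell K$. For fixed $W$, each of $Nx$, $Ny$, $\phi(\Id,Y)$ and $\phi(X,\Id)$ has the form $\tr(DR)$ with $R$ a fixed contraction, and so has mean square at most $N$. Also $|\phi(\Id,\Id)|\le N$. Thus each of the last three terms has expected modulus at most $1$.
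\end{proof}

\begin{Lemma}\label{Grad}
We have $\Gamma(\re\omega f)\le C_\ell(Q+1)$ whenever $|\omega|=1$, and $\Gamma(Q)\le C_\ell Q$.
\end{Lemma}
\begin{proof}
Abbreviate $v=v_{\alpha\beta}$ and $T=T_{\alpha\beta}$. For any $Y\in\Mat_N$ the number $v^*Yv$ is a signed sum of four entries, whence
\begin{equation}\label{Four}
\frac1N\sum_{\alpha<\beta}|v^*Yv|^2\le4\|\diag Y\|_2^2+\frac4N\|Y\|_2^2\le8\|Y\|_2^2.
\end{equation}
Passing from $W$ to $TW$ replaces each $B_\lambda$ by $TB_\lambda T$. In $f$ this inserts $T=\Id-vv^*$ into all $2\ell$ gaps between letters. Expanding, $f(TW)-f(W)$ is a sum over the nonempty sets of gaps. Such a set cuts the circle into arcs $M$, and its term is $\pm\prod_Mv^*M(W)v$. At least one of these arcs is essential, and every factor has modulus at most $2$. So
$$|f(TW)-f(W)|\le C_\ell\sum_{\text{essential }M}|v^*M(W)v|.$$
The first claim follows from \eqref{Four}, since $\|M\|_2^2\le N$.

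For the second, fix an essential arc $M$ and let $\Delta=\diag M(W)$. By convexity,
$$\|\diag M(W)\|_2^2-\|\diag M(TW)\|_2^2\le2\re\tr\big(\Delta^*(M(W)-M(TW))\big).$$
The same expansion writes $M(W)-M(TW)$ as a sum of at most $4^\ell$ terms $\theta_jM_j'vv^*M_j''$. Here $\theta_j$ is a scalar with $|\theta_j|\le4^\ell$, while $M_j'$ and $M_j''$ are initial and final parts of the product $M(W)$. These are contractions and do not depend on $\alpha,\beta$. So the right side is at most $C_\ell\sum_j|v^*M_j''\Delta^*M_j'v|$. Since $\|M_j''\Delta^*M_j'\|_2\le\|\Delta\|_2$, the second claim follows from \eqref{Four} on summing over $M$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{Exp}}
By Lemma \ref{Grad} there is $a>0$, depending only on $\ell$, with $2\Gamma(aQ)\le aQ/2$. Lemma \ref{Herbst} and Jensen's inequality give
$$\log\E e^{aQ}\le a\E Q+\log\E e^{aQ/2}\le a\E Q+\tfrac12\log\E e^{aQ}.$$
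Hence $\log\E e^{aQ}\le2a\E Q\le C_\ell K$ by Lemma \ref{Diag}.

Again by Lemma \ref{Grad}, there is $b>0$, depending only on $\ell$, with $2\Gamma(b\re\omega f)\le a(Q+1)$. Lemma \ref{Herbst} and Proposition \ref{Mean} give
$$\log\E e^{b\re\omega f}\le b|\E f|+a+\log\E e^{aQ}\le C_\ell K.$$
Since $|f|\le2\max_{\omega^4=1}\re\omega f$ and $K\ge1$, we obtain $\E e^{b|f|/2}\le e^{C'_\ell K}$ for some $C'_\ell\ge1$. By Jensen's inequality, $\E e^{b|f|/(2C'_\ell)}\le e^K$. This proves Theorem \ref{Exp}, and hence Theorem \ref{Main}. \qed

\section{Proof of Theorem \ref{Random}}\label{sec:Rand}

\subsection{Proof of part (i)}
Let $W_1,\dots,W_m$ be independent and uniform in $S_N$. For $p=(V_1,A_1,\dots,V_\ell,A_\ell)\in(\cV_K\times\cA)^\ell$ put $\sigma(p)=\sum_{k=1}^m|f(W_k)|$. By Theorem \ref{Exp} and Markov's inequality,
\begin{equation}\label{Chernoff}
\Pr\big(\sigma(p)>C_\ell(mK+s)\big)\le e^{-s}\qquad(s>0).
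\end{equation}
Each of $\cV_K$ and $\cA$ is the unit ball of a norm on a real vector space of dimension at most $2N^2$. By the usual volume bound, each contains a $\frac1{4\ell}$-net for its own norm with at most $(1+8\ell)^{2N^2}$ points. Let $\mathcal N$ be the product of these nets over the $2\ell$ coordinates. The function $\sigma$ is the $\ell^1$-norm of a multilinear function of $p$. Moving the coordinates to the nets one at a time gives $\max\sigma\le\max_{\mathcal N}\sigma+\frac12\max\sigma$, that is, $\max\sigma\le2\max_{\mathcal N}\sigma$.

Apply \eqref{Chernoff} for all $\ell\ge1$, all $K\in\br{2N}$ and all $p\in\mathcal N$, with
$$s=4\ell N^2\log(1+8\ell)+N^2+\ell+\log(2N)\le C_\ell N^2.$$
The total probability of failure is at most $\sum_{\ell\ge1} e^{-N^2-\ell}<e^{-N^2}$. Outside this event, for all $\ell$, all contractions $V_\lambda$ and all $A_\lambda\in\cA$,
$$\frac1m\sum_{k=1}^m|f(W_k)|\le C_\ell\Big(1+\max_\lambda\kappa(V_\lambda)+\frac{N^2}m\Big).$$
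For the family $\{H_iW\}$, the trace defining $\Lambda_\ell^+$ is $f(W)$ with $V_\lambda=H_{i_{\lambda-1}}^*H_{i_\lambda}$. Taking the expectation over $\HH$ and using $\kappa(\HH)\ge1$ finishes the proof. \qed

\subsection{A lower bound for Gaussian matrices}
Part (ii) rests on the following lemma. Its last step is the fourth-moment argument familiar from noncommutative Khinchin inequalities; compare \cite{HM}.

\begin{Lemma}\label{Gauss}
Let $X\in\Mat_N$ be a hermitian random matrix with centered jointly Gaussian entries, and let $q>0$. Suppose that $\E\,\tau(RXRX)\ge q\,\tau(R)^2$ for all deterministic $R\ge0$. Then $\E\|X\|_1\ge N\sqrt q/7$.
\end{Lemma}
\begin{proof}
Choose $R$ to minimize $\E\,\tau(RXRX)-2q\,\tau(\log R)$ over $0<R\le\Id$. A minimizer exists because the function tends to infinity as $R$ becomes singular. Put $Y=R^{1/2}XR^{1/2}$, $M=\E Y^2$ and $s=\tau(M)=\E\,\tau(RXRX)$.

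For an orthogonal projection $P$, the matrix $R^{1/2}(\Id-tP)R^{1/2}$ is a competitor for $0\le t<1$. Its value is
$$\E\,\tau\big((\Id-tP)Y(\Id-tP)Y\big)-2q\,\tau(\log R)-2q\,\tau(P)\log(1-t).$$
Differentiating at $t=0$ gives $\tau(PM)\le q\tau(P)$. As $P$ is arbitrary, $M\le q\Id$. If $P$ is the spectral projection of $R$ for the interval $(0,1)$, then small negative $t$ is also allowed, so $\tau(PM)=q\tau(P)$. For this $P$ we get both $s\ge q\tau(P)$ and $s\ge q\tau(R)^2\ge q(1-\tau(P))^2$. Therefore $s\ge q/4$.

Write $Y=\sum_j\xi_jY_j$ with independent standard real Gaussians $\xi_j$ and hermitian $Y_j$. Wick's formula and the bound $|\tau(Y_jY_kY_jY_k)|\le\tau(Y_j^2Y_k^2)$ give $\E\,\tau(Y^4)\le3\tau(M^2)\le3qs$. By H\"older's inequality,
$$\E\,\tau(|Y|)\ge\frac{s^{3/2}}{(\E\,\tau(Y^4))^{1/2}}\ge\frac s{\sqrt{3q}}\ge\frac{\sqrt q}7.$$
Finally $\|X\|_1\ge\|Y\|_1=N\tau(|Y|)$.
\end{proof}

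\subsection{Proof of part (ii)}
We may assume $q>0$. Let $V=U_{ii'}$ and define the linear map $\Phi(B)=\E\,VBV^*$. If $\tr B=0$, then $\tr\Phi(B)=0$, and so
$$\|\Phi(B)\|_1=\sup_{\|A\|\le1}\big|\tr\big((A-\tau(A)\Id)\Phi(B)\big)\big|\le2\Lambda_2(\UU)\|B\|.$$
Let $G$ be a GUE matrix normalized so that $\E\,GBG=\tau(B)\Id$ for all $B$. Then $\E|\tr G|\le1$ and $\E\|G\|\le C$; see \cite{AGZ}. Put $X=\Phi(G)$. Applying the last display to $G-\tau(G)\Id$ gives
$$\E\|X\|_1\le1+C\Lambda_2(\UU).$$
On the other hand, let $V'$ be a copy of $V$, with $V,V',G$ independent. For $R\ge0$,
$$\E\,\tau(RXRX)=\E\,\tau(RVGV^*RV'GV'^*)=\E|\tau(V^*RV')|^2\ge q\,\tau(R)^2,$$
where the last step keeps only the event $V=V'$. Lemma \ref{Gauss} gives $\E\|X\|_1\ge N\sqrt q/7$, and comparing the two bounds completes the proof. \qed

\section{Concluding remarks}\label{sec:End}

The list in Theorem \ref{Random}(i) is found by sampling. It is chosen once for each $N$ and then works for all word lengths and all matrices, but we do not know an explicit list of $O(N^2)$ permutations with this property.

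Theorem \ref{Random} locates the threshold for asymptotic liberation at order $N^2$ values. Below that threshold the lower bound of order $N/\sqrt m$ and the upper bound of order $N^2/m$ no longer agree. In particular, lists with $m/N\to\infty$ suffice for weak liberation whenever $\kappa=o(N)$, and we do not know whether much shorter lists of permutations do.

\end{document}
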